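\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{exam}{Example}
\newtheorem{rmk}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\OM}{\mathcal{O}_M}
\newcommand{\la}{\lambda}
\newcommand{\de}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Completeness of the conservation laws for the Frobenius manifold of the dispersionless Kadomtsev--Petviashvili equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all smooth conserved densities and all symmetries of hydrodynamic type of the Vlasov--Benney equation. Up to a constant, every density is the integral of a function of two quantities: the distribution function and the associated Lax function. Every symmetry is Hamiltonian. This solves the completeness problem left open by Raimondo for the Frobenius manifold of the dKP equation. The principal hierarchy spans the densities which are polynomial along the unity. Its span is dense among all conserved densities on compactly supported functions, but not on the Schwartz space.
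\end{abstract}

\section*{Introduction}

The principal hierarchy of a Frobenius manifold is a family of commuting systems of hydrodynamic type \cite{du96,duzh}, and much of its use comes from its completeness. Tsarev \cite{ts} showed that the conserved densities and the symmetries of a semi-Hamiltonian system with $N$ components depend on $N$ functions of one variable. Dubrovin and Zhang \cite{duzh} proved that, in the semisimple case, the densities of the principal hierarchy span all conserved densities which are polynomial in the direction of the unity. Both results concern finitely many components.

Infinite dimensional Frobenius manifolds were introduced by Carlet, Dubrovin and Mertens \cite{cdm} for the dispersionless 2D Toda hierarchy. They are now known for several other $(2+1)$ systems, including the Whitham hierarchies of genus zero \cite{wuxu,mwz1,mwz2}. Principal hierarchies have been computed by Carlet and Mertens \cite{came}, who obtain a Levelt basis of deformed flat coordinates, and by Ma \cite{ma}. These works construct conserved densities. To our knowledge, the space of all smooth conserved densities has not been determined for any of these manifolds.

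We determine it for the manifold that Raimondo \cite{rai} associated with the dispersionless Kadomtsev--Petviashvili (dKP) equation. Its points are Schwartz functions $f(p)$, its potential is a logarithmic energy with quadratic external field, and its basic flow is the Vlasov--Benney equation \cite{be,gi,za}
\begin{equation}\label{VB}
f_y=pf_x-A^0_xf_p,\qquad A^n=\int p^nf\,dp .
\end{equation}
Let $\la(p)=p+\mathrm{p.v.}\!\int f(q)(p-q)^{-1}dq$. By \cite[Theorem 4]{rai}, the densities of the principal hierarchy are
\begin{equation}\label{Hhn}
H_{h,n}=\frac1{n!}\int h(f)\la^n\,dp,\qquad h(0)=0,
\end{equation}
and by \cite[Proposition 4]{rai} they belong to the larger commuting family
\begin{equation}\label{Hk}
H_k=\int k(f,\la)\,dp .
\end{equation}
This family contains the polynomial densities of Benney and of Kupershmidt and Manin \cite{be,kuma}; on the conservation laws of Benney's equations see also \cite{pt91}. Whether there are conserved densities other than \eqref{Hk} is stated as an open problem in \cite[Section 5.2]{rai}.

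We prove that there are none. Every smooth functional of a compactly supported $f$ which is a conserved density of the single flow \eqref{VB} is of the form \eqref{Hk}, up to a constant (Theorem \ref{main}). Nothing is assumed about its locality in $p$, its growth, its analyticity or the regularity of its gradient. The formula holds for all Schwartz functions, with $k$ in an explicit class, exactly when the gradient is a multiplier of the Schwartz space (Theorem \ref{schwartz}). We deduce the analogue of the theorem of Dubrovin and Zhang, and decide when the principal hierarchy is dense (Theorem \ref{principal}). Finally, every flow of hydrodynamic type commuting with \eqref{VB} is generated by one of the $H_k$ (Theorem \ref{symm}).

We use the continuous index point of view of \cite{gira,rai}, but neither flat nor canonical coordinates, which exist only on part of the manifold. The Hessian of a conserved density has a component concentrated on the diagonal, which we call its symbol. We show that the symbol is a smooth function of $f(p)$ and $\la(p)$, and that the densities with zero symbol come from entire functions. Throughout, $f$ is real valued; the complex case is not treated.

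The paper is organized as follows. Section \ref{s1} fixes the analytic setting, and Section \ref{s2} studies the symbol. The classification is proved in Section \ref{s3} and extended to Schwartz functions in Section \ref{s4}. Section \ref{s5} deals with the principal hierarchy and the commuting flows.

\section{Cauchy integrals and functionals}\label{s1}

\subsection{Cauchy integrals}

Let $\D=C_c^\infty(\R)$, let $\D_R$ consist of the functions supported in $[-R,R]$, and let $\Sc$ be the Schwartz space. We write $\jb p=(1+p^2)^{1/2}$, and $\OM$ for the smooth functions each of whose derivatives is bounded by a power of $\jb p$. For a Schwartz function or a compactly supported distribution $u$, put
$$Cu(p)=\mathrm{p.v.}\!\int\frac{u(q)}{p-q}\,dq,\qquad \Psi_u(z)=\int\frac{u(q)}{z-q}\,dq .$$
On the real axis, $\Psi_u$ denotes the boundary value $Cu-i\pi u$ from the upper half plane $\HH$. The operator $C$ is skew, it commutes with translations, and
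\begin{equation}\label{Cp}
C(pY)=p\,CY-\textstyle\int Y .
\end{equation}
As in \cite{gits,rai}, we use the function
$$\psi=\psi_f=z+\Psi_f,\qquad \psi=\la-i\pi f\quad\text{on }\R .$$
Accordingly, we identify $(\mu,\nu)\in\R^2$ with $w=\nu-i\pi\mu\in\C$. The operator $L=\de_\mu^2+\pi^2\de_\nu^2$ is then $\pi^2$ times the Laplacian of the $w$-plane.

We shall use three classical facts.
\begin{enumerate}
\item[(A)] A holomorphic function on an upper half disc which is $O((\im z)^{-M})$ has a distributional boundary value on the diameter. If this value is real, the function extends holomorphically to the disc by reflection; if it is zero, the function vanishes \cite[Section 3.1]{ho}.
\item[(B)] The equations $Lk=\sigma$ and $\de\gamma/\de\bar w=\beta$ have smooth solutions on the whole plane for all smooth right hand sides \cite[Section 4.4]{ho}.
\item[(C)] (Arakelian's theorem \cite[Chapter IV]{ga}.) Let $F\subset\C$ be closed, and let its complement in the Riemann sphere be connected and locally connected at $\infty$. Then every function $\phi$ continuous on $F$ and holomorphic in its interior is a uniform limit on $F$ of entire functions.
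\end{enumerate}
If $F$ lies in a horizontal strip, we may apply (C) to $\phi e^{w^2}$, and so approximate $\phi$ with error $O(e^{-\nu^2})$.

By (A) and Liouville's theorem, a function holomorphic in $\HH$, smooth up to $\R$ and vanishing at infinity equals $\Psi_Y$ as soon as its imaginary part on $\R$ is $-\pi Y$ with $Y\in\D$. Hence the product
$$X\star Y=X\,CY+Y\,CX$$
on $\D$ satisfies $\Psi_{X\star Y}=\Psi_X\Psi_Y$. It is therefore commutative and associative, and
\begin{equation}\label{tricomi}
C(X\star Y)=CX\,CY-\pi^2XY .
\end{equation}

\begin{lemma}\label{geom}
(i) Every sequence of complex numbers is the sequence $\Psi_Z^{(j)}(0)$, $j\ge0$, for some $Z\in\D_1$.

(ii) Let $K$ be $[-R,R]$ or the closed upper half disc of radius $R$. Every finite dimensional subspace of $\D$ is contained in a finite dimensional subspace $E$ such that $E\times K$ has global coordinates $(w,\eta,z)\in\C\times\R^n\times K$, smooth up to the boundary, with $w=\psi_f(z)$.
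\end{lemma}

\begin{proof}
(i) We adapt Borel's argument. The derivatives of $\delta$ and of $\mathrm{p.v.}\,p^{-1}$ are linearly independent on $(-1,1)$, so any finite jet can be attained. Suppose the $j$-jet of $\Psi_Z$ at $0$ is $cz^j$, with $j\geq1$. Then the same holds for $\ep^jZ(p/\ep)$, which tends to zero in $C^{j-1}$ with $\ep$. Thus we can correct the derivatives one at a time, the $j$-th correction having $C^{j-1}$ norm at most $2^{-j}$. The sum converges in $\D_1$.

(ii) For each $z\in K$, the real linear map $Y\mapsto\Psi_Y(z)$ sends $\D$ onto $\C$. For real $z$ this follows from (i), and otherwise from the independence of the real and imaginary parts of $(z-q)^{-1}$. By compactness, one finite dimensional $E$ is sent onto $\C$ for all $z\in K$. The kernels form a vector bundle over the convex set $K$. We let $\eta$ be the coordinates, in a trivialization, of the orthogonal projection of $f$ on the kernel.
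\end{proof}

\subsection{Conserved densities}

A functional on $\Sc$ or $\D_R$ is \emph{smooth} if its iterated directional derivatives $d^nH_f(Y_1,\dots,Y_n)$ exist and are jointly continuous. It is smooth on $\D$ if it is smooth on every $\D_R$. Its gradient $a=a_f=dH_f$ is a distribution in $p$. A prime denotes $\de_p$, and $Da[Y]$ is the derivative with respect to $f$ in the direction $Y$.

Equation \eqref{VB} reads $f_y=Vf_x$, where
$$VY=pY-f'\textstyle\int Y .$$
A smooth $H$ on $\D$ is a \emph{conserved density} if $\int dH_f(Vf_x)\,dx=0$ for all $f\in C_c^\infty(\R^2)$. This says that the one-form $dH\circ V$ has zero integral over loops, or equivalently that it is closed. A smooth functional on $\Sc$ is conserved if this form is closed on $\Sc$; by density, it is enough to check this on $\D$.

The unity of the Frobenius manifold is the vector field $e=-f'$, which generates the translations $f(p)\mapsto f(p-c)$. We put
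\begin{equation}\label{b}
\dot H=eH=-dH_f(f'),\qquad b=d\dot H_f=a'-Da[f'] .
\end{equation}
Note that $\dot H(0)=0$.

Let $\K_0$ be the space of real $k\in C^\infty(\R^2)$ such that $r=k(0,\cdot)$ is integrable. For $k\in\K_0$ and $f\in\D$, the integral \eqref{Hk} converges absolutely.

\begin{lemma}\label{tail}
For $r\in C^\infty\cap L^1$, the functional $T_r=\int r(\la)\,dp$ is smooth on $\Sc$. If $r_n\to r$ in $L^1$ and in $C^\infty_{\rm loc}$, then $T_{r_n}\to T_r$ with all derivatives, uniformly on compact sets. For $k\in\K_0$, the functional $H_k$ is smooth on $\D$, and its gradient is a smooth function of $(f,p)$.
\end{lemma}

\begin{proof}
Near a given $f$ we have uniformly $|Cf|\le M$ and $|Cf'|\le M/\jb p$. So, for $R$ large, $\la$ has an inverse $P=P_f(\nu)$ on $|\nu|>R+M$, and $|P|>R$ there. With a fixed cut-off, write $r=r^0+r^\infty$, where $r^0\in\D$ and $r^\infty$ is supported in $|\nu|>R+M+1$. Then $T_{r^0}$ is an integral over a bounded interval, while
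$$T_{r^\infty}=\int r^\infty(\nu)P'(\nu)\,d\nu .$$
Each derivative of $P'=1/\la'(P)$ with respect to $f$ is bounded uniformly in $\nu$, locally in $f$. This gives the first two claims, and the formula
\begin{equation}\label{dT}
dT_{r^\infty}(Y)=-\int r^\infty\,\de_\nu\big(P'\,(CY)(P)\big)\,d\nu=-\int r^\infty(\la)\Big(\frac{CY}{\la'}\Big)'dp .
\end{equation}
For $|q|<R-1$ the gradient of $T_{r^\infty}$ is thus $-\int r^\infty\de_\nu\big(P'/(P-q)\big)d\nu$. This is smooth in $(f,q)$, and $R$ can be taken arbitrarily large. The rest of $H_k$ is an integral over a bounded interval, and its gradient has the form $k_\mu-Ck_\nu$, with $k$ replaced by $k-r^\infty$.
\end{proof}

\section{The symbol of a conserved density}\label{s2}

\subsection{The Hessian}

\begin{lemma}\label{diag}
Let $B$ be a bilinear form on $\D$, continuous on each $\D_R$, with $B(pX,Y)=B(X,pY)$. Then $B(X,Y)=\langle s,XY\rangle$ for a unique distribution $s$.
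\end{lemma}

\begin{proof}
We have $B(\phi X,Y)=B(X,\phi Y)$ for polynomials $\phi$, hence for all smooth $\phi$. Put $\langle s,Z\rangle=B(\chi,Z)$, where $\chi\in\D$ equals $1$ on the support of $Z$. The identity shows that this does not depend on $\chi$, and that $B(X,Y)=\langle s,XY\rangle$.
\end{proof}

\begin{prop}\label{hess}
A smooth $H$ on $\D$ is conserved if and only if for each $f$ there is a distribution $s=s_f$, the \emph{symbol} of $H$, such that
\begin{equation}\label{star}
d^2H(X,Y)=\langle s,XY\rangle+d\dot H(X\star Y).
\end{equation}
In this case $\dot H$ is conserved, with symbol $s_1=s'-Ds[f']$.
\end{prop}

\begin{proof}
The form $\omega=dH\circ V$ is $\omega(Y)=dH(pY)+\dot H\int Y$. By \eqref{Cp},
$$X\star(pY)-(pX)\star Y=Y\textstyle\int X-X\int Y .$$
So, with $B(X,Y)=d^2H(X,Y)-d\dot H(X\star Y)$, we get
$$d\omega(X,Y)=B(X,pY)-B(pX,Y),$$
and Lemma \ref{diag} gives the first claim. Its proof also shows that $s_f$ depends smoothly on $f$. Translations preserve $\star$ and $e$, so the functional $H(f(\cdot-c))$ satisfies \eqref{star} with symbol $s_{f(\cdot-c)}(p+c)$. Differentiate at $c=0$.
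\end{proof}

From \eqref{star} and \eqref{b} we obtain two identities between distributions:
\begin{equation}\label{Da}
\begin{aligned}
Da[Y]&=sY+b\,CY-C(bY)=sY+b\,\Psi_Y-\Psi_{bY},\\
a'&=sf'+b\,\la'-C(bf')=sf'+b\,\psi'-\Psi_{bf'} .
\end{aligned}
\end{equation}

\begin{prop}\label{symbk}
For $k\in\K_0$, the density $H_k$ is conserved, with symbol $(Lk)(f,\la)$. If $k(0,\cdot)=0$, then $\dot H_k=H_{k_\nu}$.
\end{prop}

\begin{proof}
Suppose first that $k$ vanishes for large $|\nu|$ or for $\mu=0$. Then
$$\dot H_k=-\int\big(k_\mu f'+k_\nu(\la'-1)\big)dp=H_{k_\nu},$$
and by \eqref{tricomi}
\begin{align*}
d^2H_k(X,Y)&=\int\big(k_{\mu\mu}XY+k_{\mu\nu}\,X\star Y+k_{\nu\nu}\,CX\,CY\big)dp\\
&=\int Lk\,XY\,dp+dH_{k_\nu}(X\star Y).
\end{align*}
In general, cut $k$ off at $|\nu|\sim n$. By Lemma \ref{tail}, the identity \eqref{star} passes to the limit.
\end{proof}

\subsection{Dependence on $f$ and $\la$}

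So far, the symbol is a distribution in $p$ which may depend on the whole function $f$.

\begin{prop}\label{local}
For every conserved density on $\D$ there is a unique $\sigma\in C^\infty(\R^2)$ such that $s_f(p)=\sigma(f(p),\la(p))$ for all $f$. The function corresponding to $\dot H$ is $\sigma_\nu$.
\end{prop}

\begin{proof}
We differentiate \eqref{star} in the direction $Z$, and apply \eqref{star} to $\dot H$:
$$d^3H(X,Y,Z)=\langle Ds[Z],XY\rangle+\langle s_1,(X\star Y)Z\rangle+d\ddot H(X\star Y\star Z).$$
The left hand side, the last term and the function $(X\star Y)Z+XY\,CZ$ are symmetric in $X,Y,Z$. Hence the distributions $S_Z=Ds[Z]-s_1CZ$ satisfy $YS_Z=ZS_Y$. It follows that $S_Z=\alpha Z$, where the distribution $\alpha$ equals $S_Y$ on any open set on which $Y=1$. Together with $s'=Ds[f']+s_1$, this gives
\begin{equation}\label{ds}
Ds[Z]=\alpha Z+s_1CZ,\qquad s'=\alpha f'+s_1\la' .
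\end{equation}

By Lemma \ref{geom}(i), choose $Z_0,Z_1,Z_2\in\D$ such that $\Psi_{Z_0}+p$, $\Psi_{Z_1}-1$ and $\Psi_{Z_2}-i$ vanish to infinite order at $p=0$. Let $I=(-R,R)$, and let $E$ be a space as in Lemma \ref{geom}(ii) containing these three functions. Regard $s$ as a distribution on $E\times I$. Then \eqref{ds} says that $ds$ is a combination of $dw$ and $d\bar w$. Thus $s$ does not depend on the coordinates $\eta$ and $p$, and $s=\sigma\circ\psi$ for a distribution $\sigma$ on $\C$.

We show that $\sigma$ is smooth. For $v=v_1+iv_2$, put $f_v=Z_0+v_1Z_1+v_2Z_2$. The real affine map $v\mapsto\psi_{f_v}(p)$ differs from the identity by $O(|p|^l)$ for every $l$. The equality $s=\sigma\circ\psi$ restricts to the plane $\{f_v\}$, for small $p$. Indeed, $\psi$ is a submersion on this slice and on the nearby parallel ones, so both sides are continuous families of distributions on these slices.

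Let $\phi\in\D$ have integral $1$, and put
$$F_\ep(v)=\langle s_{f_v},\ep^{-1}\phi(p/\ep)\rangle .$$
Fix a disc $B$, and let $m$ be the order of $\sigma$ near $\bar B$. Since $H$ is smooth, for every $N$ there is $M\ge1$ with $\|F_\ep\|_{C^N(B)}=O(\ep^{-M})$. On the other hand, changing variables from $v$ to $\psi_{f_v}(p)$ gives, for test functions $\theta$ supported in $B$ and every $l$,
$$|\langle F_\ep-\sigma,\theta\rangle|\le c_l\,\ep^l\|\theta\|_{C^{m+1}} .$$
Take $\theta=\chi(v)e^{-i\xi\cdot v}$ with a cut-off $\chi$. For large $|\xi|$ we find
$$|\widehat{\chi\sigma}(\xi)|\le c\,\ep^{-M}|\xi|^{-N}+c\,\ep^l|\xi|^{m+1}.$$
With $\ep=|\xi|^{-1/M}$ and $l=M(m+N)$, this is $O(|\xi|^{1-N})$. As $N$ is arbitrary, $\sigma$ is smooth.

Now $\sigma(v)=s_{f_v}(0)$, so $\sigma$ is unique and does not depend on $E$ or $R$. The last claim follows from $s_1=s'-Ds[f']$.
\end{proof}

From now on, we also call $\sigma$ the symbol.

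\section{Classification of the conserved densities}\label{s3}

\subsection{Densities with zero symbol}

Let $g$ be an entire function, real on the real axis, and put $k_g=-\pi^{-1}\im g(w)$. Then $k_g(0,\cdot)=0$ and $Lk_g=0$, and the gradient of $H_{k_g}$ at $f=0$ is $g'$. Collapsing a large circle on the real axis, we see that
\begin{equation}\label{contour}
H_{k_g}(f)=\frac1{2\pi i}\oint g(\psi(z))\,dz,\qquad f\in\D .
\end{equation}
Polynomials $g$ give the classical densities of the dKP hierarchy.

\begin{prop}\label{zero}
A conserved density $H$ on $\D$ with zero symbol equals $H(0)+H_{k_g}$, where $g$ is entire, real on $\R$, and $g'=dH_0$.
\end{prop}

\begin{proof}
We first prove that every $a_f$ is an entire function. Let $U$ be the open upper half disc with diameter $I=(-R,R)$, and let $E$ be as in Lemma \ref{geom}(ii) for $K=\bar U$. Write its elements as $f=\sum t_jY_j$. On $E\times U$ consider the smooth one-form
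$$\Phi=\sum_j\Psi_{bY_j}(z)\,dt_j+\Psi_{bf'}(z)\,dz .$$
Its coefficients and their derivatives are holomorphic in $z$, and each is bounded by a power of $1/\im z$, locally uniformly in $f$. Since $s=0$, the identities \eqref{Da} become
\begin{equation}\label{da}
da=b\,d\psi-\Phi\qquad\text{on }E\times I .
\end{equation}
Hence $d\Phi\wedge d\psi=0$ on $E\times I$. By (A), the same holds on $E\times U$. In particular, $\Phi$ is closed on each level set of $\psi$.

Fix $z_*\in U$. In the coordinates $(w,\eta,z)$, let $\Theta^0$ be the integral of $\Phi$ along the segment from $(w,0,z_*)$ to $(w,\eta,z)$. Then
$$d\Theta^0-\Phi=\beta_1\,dw+\beta_2\,d\bar w$$
with smooth $\beta_1,\beta_2$. Applying $d$ and multiplying by $dw$ gives $d\beta_2\wedge d\bar w\wedge dw=0$, so $\beta_2$ depends only on $w$. By (B), choose $\gamma(w)$ with $\de\gamma/\de\bar w=\beta_2$, and put $\Theta=\Theta^0-\gamma$. Then
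\begin{equation}\label{Theta}
d\Theta-\Phi\ \text{ is a multiple of }\ d\psi .
\end{equation}
Neither $\Phi$ nor $d\psi$ contains $d\bar z$, so $\Theta$ is holomorphic in $z$ for fixed $f$. Along the segment of integration, the imaginary part of the last coordinate is at least $\min(\im z,\im z_*)$. Therefore $\Theta=O((\im z)^{-M})$ locally uniformly, and $\Theta$ has a boundary value on $I$ which is continuous in $f$.

Passing to the boundary in $(d\Theta-\Phi)\wedge d\psi=0$ and using \eqref{da}, we get
$$d(a+\Theta)\wedge d\psi=0\qquad\text{on }E\times I .$$
Thus $a+\Theta=\kappa\circ\psi$, for a distribution $\kappa$ on $\C$ with $\de\kappa/\de\bar w=0$. By Weyl's lemma, $\kappa$ is entire. So $a_f$ is, on $I$, the boundary value of the holomorphic function $\kappa(\psi_f)-\Theta$. Since $a_f$ is real, (A) extends it to the disc $|z|<R$. As $R$ is arbitrary and $E$ can contain any given $f$, every $a_f$ is entire. Moreover, $a=\kappa(\psi)-\Theta$ on $E\times U$, and \eqref{Theta} gives
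\begin{equation}\label{level}
da=-\Phi\qquad\text{along the level sets of $\psi$, for }z\in\HH .
\end{equation}

Let $g$ be a real primitive of $a_0$. After subtracting $H_{k_g}$, we may assume $a_0=0$, and we must show that $a_f=0$ for every $f$. For $0\le t\le1$, the function $\psi_{tf}=z+O(1/z)$ is conformal near infinity and preserves the two half planes there. So, for large $z\in\HH$, there is a smooth path $z_t\in\HH$ with
$$\psi_{tf}(z_t)=\psi_f(z),\qquad z_1=z,\qquad dz_t/dt=O(1/z).$$
The distributions $b_{tf}f$ and $b_{tf}f'$ form a bounded set and are supported in the support of $f$. Their Cauchy integrals are therefore $O(1/z)$, uniformly in $t$. Integrating \eqref{level} along $(tf,z_t)$, we obtain $a_f(z)=O(1/z)$ in $\HH$. By reflection and Liouville's theorem, $a_f=0$.
\end{proof}

\subsection{The general case}

\begin{thm}\label{main}
A smooth functional $H$ on $\D$ is a conserved density of \eqref{VB} if and only if
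$$H(f)=c+\int k(f(p),\la(p))\,dp$$
for a constant $c$ and a function $k\in\K_0$. It is uniquely determined by $H(0)$, by $dH_0$ and by its symbol $\sigma=Lk$. Every smooth function of two variables occurs as a symbol.
\end{thm}

\begin{proof}
One direction is Proposition \ref{symbk}. Given any smooth $\sigma$, solve $L\tilde k=\sigma$ by (B). By (C), with $F=\R$, there is an entire $\phi$ such that $\tilde k(0,\nu)-\phi(\nu)=O(e^{-\nu^2})$. Then $k_1=\tilde k-\re\phi(w)$ belongs to $\K_0$, and $H_{k_1}$ has symbol $\sigma$.

If $H$ is conserved, we apply this to its symbol, which exists by Proposition \ref{local}. The difference $H-H_{k_1}$ has zero symbol, so $H=c+H_{k_1+k_g}$ by Proposition \ref{zero}. The same proposition gives uniqueness.
\end{proof}

In particular, the theorem describes every smooth conserved density on $\Sc$, since such a density is determined by its restriction to $\D$.

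\begin{rmk}
One cannot require $k(0,\cdot)=0$, as in \eqref{Hhn}. Two functions $k$ giving the same density differ by a harmonic function, so $k(0,\cdot)$ is determined up to real analytic functions. For example, $T_r$ with $0\ne r\in\D$ has no such representation.
\end{rmk}

\begin{rmk}
It is essential that $H$ is globally defined. For $f$ near $0$, let $P(f)$ be the unique zero of $\la$. From $C(VY)=p\,CY-\la'\int Y$ we get $dP\circ V=d(P^2/2+A^0)$, so $P$ is a smooth conserved density near $0$. Its gradient is a nonzero multiple of $\mathrm{p.v.}(P-q)^{-1}$. By Lemma \ref{tail}, $P$ is not of the form $c+H_k$ with $k\in\K_0$.
\end{rmk}

\section{Schwartz functions}\label{s4}

In \cite{rai} the metric and the flows act on covectors in $\OM$, the space of multipliers of $\Sc$. We now identify the densities with such gradients. Put
$$\Omega_N=\{(\mu,\nu):|\mu|\le N^{-1}\jb\nu^{-N}\},\qquad N=2,3,\dots$$
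We call $k\in C^\infty(\R^2)$ \emph{tempered} if, for each $j$, there is $N$ such that its derivatives of order at most $j$ are bounded by $N\jb\nu^N$ on $\Omega_N$. Let $\K$ be the space of tempered functions in $\K_0$.

\begin{thm}\label{schwartz}
For $k\in\K$, the integral \eqref{Hk} converges absolutely for all $f\in\Sc$. It defines a smooth conserved density on $\Sc$ whose gradient at every point belongs to $\OM$. Conversely, every smooth conserved density on $\Sc$ whose gradient at every point belongs to $\OM$ equals $c+H_k$ on the whole of $\Sc$, for some $k\in\K$.
\end{thm}

We need three lemmas. We write $\|Y\|_M=\sum_{i\le M}\sup\jb p^M|Y^{(i)}|$. We fix $\theta\in\D_4$ with $\theta=1$ on $[-3,3]$, and put $\theta_x=\theta(\cdot-x)$, where $x$ is a real parameter. A quantity is called \emph{moderate} if it is bounded by a constant times a power of $\jb x$.

\begin{lemma}\label{temp1}
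If $H$ is a smooth conserved density on $\Sc$ and $a_f\in\OM$ for all $f$, then its symbol is tempered.
\end{lemma}

\begin{proof}
Fix $j$ and put $n=2j+8$. There are an open neighbourhood $\mathcal U$ of $0$ and an integer $M$ such that the differentials of $H$ and $\dot H$ of orders $1,\dots,n+1$ are uniformly bounded on $\mathcal U$ with respect to $\|\cdot\|_M$. The closed sets
$$\{f:\ |a_f^{(i)}(p)|\le N\jb p^N\ \text{ for all $p$ and all }i\le M+n\}$$
cover $\Sc$. By Baire's theorem, one of them contains a neighbourhood, inside $\mathcal U$, of some $f_0\in\D$. For suitable $\ep$ and $N'$, this neighbourhood contains
$$f_t=f_0+t\delta\,\theta_x,\qquad \delta=\ep\jb x^{-N'},$$
for all $x$ and all $|t|\le1$.

Let $u(t,p)=a_{f_t}(p)$. Multiply $u$ by a cut-off in $(t,p-x)$ which equals $1$ for $|t|\le\frac12$, $|p-x|\le3$. Up to moderate factors, the Fourier transform of the product is bounded by $\jb\xi^{-M-n}$ and by $\jb\tau^{-n}\jb\xi^M$, where $(\tau,\xi)$ are dual to $(t,p)$. It is then bounded by their geometric mean $(\jb\tau\jb\xi)^{-j-4}$. So $u$ has moderate $C^{j+2}$ norm on this rectangle.

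Let $|x|$ be large and $|t|\le\frac12$. On $|p-x|\le3$ we have $f_t=t\delta$, $\frac12\le\la'\le2$ and $|\la-p|<1$, provided $\ep$ is small. There \eqref{Da} gives
$$b=\frac{u'+C(bf_t')}{\la'},\qquad s=\frac{\de_tu}{\delta}-b\,C\theta_x+C(b\,\theta_x).$$
For $|p-x|\le2$, the point $p$ is at distance at least $1$ from the support of $f_t'$. So $C(bf_t')$ and its derivatives are controlled by the bounds on $\dot H$, and $b$ has moderate $C^{j+1}$ norm in $(t,p)$ there.

Next, split $\theta_x$ into a part supported in $|p-x|<2$ and a part vanishing for $|p-x|\le\frac32$. On the first part, $C$ loses at most one derivative. The second is again controlled by the bounds on $\dot H$. Hence $s=\sigma(t\delta,\la)$ has moderate $C^j$ norm for $|p-x|\le1$. The map $(t,p)\mapsto(t\delta,\la)$ has an inverse with moderate derivatives, and its image contains the segment $|\mu|\le\delta/2$, $\nu=x$. This is the required estimate for large $|x|$, and bounded $x$ are covered by compactness.
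\end{proof}

\begin{lemma}\label{temp2}
If $\sigma$ is tempered, then $Lk=\sigma$ has a solution $k\in\K$.
\end{lemma}

\begin{proof}
Choose $N$ with $\sigma=O(\jb\nu^{N-2})$ on $\Omega_N$. The Green function of $L$ in the strip $|\mu|<1$ is bounded by a constant times $(1+|\log|\nu-\nu'||)e^{-c|\nu-\nu'|}$, with $c>0$. Since $\Omega_N$ has width $O(\jb\nu^{-N})$, the Green potential $k_*$ of the restriction of $\sigma$ to $\Omega_N$ is $O(\jb\nu^{-2})$.

Let $\tilde k$ be any smooth solution of $L\tilde k=\sigma$ on the plane. In the interior of $\Omega_N$, which is simply connected, $\tilde k-k_*=\re\phi$ with $\phi$ holomorphic. By (C), there is an entire $\phi_1$ with $\phi-\phi_1=O(e^{-\nu^2})$ on $\Omega_{N+1}$. Then $k=\tilde k-\re\phi_1$ solves $Lk=\sigma$ and is $O(\jb\nu^{-2})$ on $\Omega_{N+1}$. Interior estimates for $L$, on discs whose radius is a negative power of $\jb\nu$, show that $k$ is tempered.
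\end{proof}

\begin{lemma}\label{temp3}
If $H_{k_g}$ extends to a smooth functional $H$ on $\Sc$, then $k_g\in\K$.
\end{lemma}

\begin{proof}
There is $M$ such that $|dH_f(Y)|\le c\|Y\|_M$ whenever $\|f\|_M$ is small. Take $f=-\delta\theta_x$, with $\delta=\ep\jb x^{-M}$ and $\ep$ small. Then
$$\psi(z)-x=\zeta-\delta\Psi_\theta(\zeta),\qquad\zeta=z-x .$$
We claim that $|\psi-x|\ge\delta$ on $\bar\HH$. This is clear if $|\zeta|\ge(1+\sup|\Psi_\theta|)\delta$. Otherwise $\im\Psi_\theta(\zeta)$ is close to $\im\Psi_\theta(0)=-\pi$, and $\im\psi\ge\delta$.

It follows that $\psi'(\psi-x)^{-n-1}=\Psi_{Y_n}$, for a function $Y_n\in\D$ supported in $|p-x|\le4$, and
$$\|Y_n\|_M\le c\,\jb x^M(n+1)^M\delta^{-n-1-M}.$$
By \eqref{contour} and Cauchy's formula,
$$dH_f(Y_n)=\frac1{2\pi i}\oint\frac{g'(\psi)\,\psi'}{(\psi-x)^{n+1}}\,dz=\frac{g^{(n+1)}(x)}{n!} .$$
Summing the Taylor series, we find that $g'$ is moderate on the disc $|w-x|\le\delta/2$. By integration and Cauchy's estimates, $k_g$ is tempered.
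\end{proof}

\begin{proof}[Proof of Theorem \ref{schwartz}]
Let $k\in\K$, and write $k=r(\nu)+\mu\tilde k$, with $\tilde k$ tempered. For each $N$, the point $(f(p),\la(p))$ lies in $\Omega_N$ for large $|p|$, locally uniformly in $f\in\Sc$. So $\int f\tilde k(f,\la)\,dp$ can be differentiated any number of times under the integral sign, each term containing a Schwartz factor. Its gradient $\tilde k+f\tilde k_\mu-C(f\tilde k_\nu)$ belongs to $\OM$.

The term $T_r$ is smooth by Lemma \ref{tail}. By \eqref{dT}, its gradient has the form $Cu_1+(Cu_2)'$ with $u_1,u_2\in L^1\cap\OM$. The kernel of $C$ is the sum of a compactly supported distribution and a smooth function with bounded derivatives, so this gradient is in $\OM$ too. Conservation follows from Proposition \ref{symbk}.

Conversely, let $H$ be as in the statement. By Lemmas \ref{temp1} and \ref{temp2}, there is $k_1\in\K$ such that $H-H_{k_1}$ has zero symbol. By Proposition \ref{zero} and Lemma \ref{temp3}, this difference equals $c+H_{k_g}$ on $\D$, with $k_g\in\K$. Both sides are continuous on $\Sc$, so they agree on $\Sc$.
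\end{proof}

\begin{exam}
The condition on the gradient is not automatic. The function $h(\nu)=e^\nu\cos e^\nu=(\sin e^\nu)'$ is a tempered distribution. After the change of variables of Lemma \ref{tail}, the tail of $\int f\,h(\la)\,dp$ is the pairing of $h$ with a Schwartz function depending smoothly on $f$. So this density extends smoothly from $\D$ to $\Sc$. Its gradient at $0$ is $h\notin\OM$.
\end{exam}

\section{Principal hierarchy and commuting flows}\label{s5}

\subsection{Completeness of the principal hierarchy}

Let $\mathcal P$ be the linear span of the constants and of the densities \eqref{Hhn}, with $h$ smooth.

\begin{thm}\label{principal}
(i) A smooth conserved density $H$ on $\D$ or $\Sc$ belongs to $\mathcal P$ if and only if $e^{n+1}H=0$ for some $n$.

(ii) On any compact subset of $\D$, every conserved density can be approximated uniformly, together with any finite number of derivatives, by elements of $\mathcal P$ with polynomial $h$.

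(iii) There is $k\in\K$ such that $dH_k$ is not a pointwise limit, on $\Sc\times\Sc$, of differentials of elements of $\mathcal P$.
\end{thm}

\begin{proof}
(i) By density, it suffices to work on $\D$. Proposition \ref{symbk} gives $eH_{h,n}=H_{h,n-1}$ and $eH_{h,0}=0$, which proves one direction. Suppose $\dot H=0$. Then $\sigma_\nu=0$. Choose $h$ with $h''=\sigma$ and $h(0)=0$. By \eqref{star}, $H-H_{h,0}$ is affine, and by \eqref{b} its gradient is constant in $p$. Adding a linear function to $h$, we get $H=c+H_{h,0}$.

If $e^{n+1}H=0$ with $n\ge1$, this gives $e^nH=c+H_{h,0}$, and $c=0$ by evaluation at $f=0$. Thus $e^n(H-H_{h,n})=0$, and we conclude by induction.

(ii) By Theorem \ref{main}, we may take $H=H_k$. By Lemma \ref{tail}, we may replace the term $r=k(0,\cdot)$ of $k$ by its convolution with a narrow Gaussian. Then $r$ is entire, and $k-\re r(w)$ vanishes for $\mu=0$. The density corresponding to $\re r(w)$ has zero symbol, so by Proposition \ref{zero} it equals $c+H_{k_g}$. We are thus reduced to $k=\mu\tilde k$ with $\tilde k$ smooth. A compact subset of $\D$ lies in some $\D_R$, so only the values of $\tilde k$ on a bounded set matter. It remains to approximate $\tilde k$ there by polynomials.

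(iii) Let $0\ne Y\in\Sc$ have Fourier transform vanishing near $0$, so that all its moments vanish. The gradient at $f=0$ of an element of $\mathcal P$ is a polynomial, and so annihilates $Y$. For $k=\mu Y(\nu)$, the differential at $f=0$ takes on $Y$ the value $\int Y^2\ne0$.
\end{proof}

\subsection{Symmetries}

A \emph{flow of hydrodynamic type} is an equation $f_t=W_ff_x$, where $W_fY$ is linear in $Y$ and is a smooth map $\Sc\times\Sc\to\Sc$. We also allow flows on $\D$, for which each $\D_R\times\D_R$ is mapped smoothly into some $\D_{R'}$. Two flows commute if the mixed derivatives of $f$, computed by the chain rule, agree identically.

Put $\{u,v\}=u_pv_x-u_xv_p$. With respect to the Poisson--Vlasov bracket $\iint f\{\cdot,\cdot\}\,dp\,dx$, a conserved density $H$ on $\D$ generates the flow $f_t=\{a,f\}$, that is,
$$W^HY=a'Y-f'\,Da[Y].$$
This is a flow on $\D$ by Theorem \ref{main} and Lemma \ref{tail}. The operator $V$ corresponds to $H=\frac12(A^2+(A^0)^2)$.

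\begin{thm}\label{symm}
The flows $W^H$, with $H$ a conserved density on $\D$, commute pairwise. Every flow of hydrodynamic type on $\D$ or $\Sc$ which commutes with \eqref{VB} coincides on $\D$ with one of them.
\end{thm}

\begin{proof}
In view of Theorem \ref{main}, the first claim is essentially \cite[Proposition 4]{rai}. We give a short proof valid for our class of densities. By \eqref{Da},
$$a'\Psi_Y-\psi'Da[Y]=s\,(f'CY-\la'Y)+\big(\psi'\Psi_{bY}-\Psi_{bf'}\Psi_Y\big).$$
The first term on the right is real, and the imaginary part of the left hand side is $-\pi W^HY$. The last bracket is holomorphic in $\HH$ and vanishes at infinity, so it equals $\Psi_{W^HY}$. Taking real parts, with $Y=f_x$, we find
\begin{equation}\label{transport}
\la_t=\{a,\la\}-\sigma(f,\la)\{f,\la\}.
\end{equation}
If $k$ vanishes for large $|\nu|$, it follows that
$$\de_tk(f,\la)=\{a,k(f,\la)\}-\{\rho(f,\la),\la\},$$
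where $\rho_\mu=\sigma k_\nu$ and $\rho(0,\cdot)=0$. For $f\in C_c^\infty(\R^2)$, both terms have zero integral over the plane. By Lemma \ref{tail}, every $H_k$ is therefore conserved by $W^H$. So the Hamiltonians are in involution, and their flows commute.

Now let $W$ commute with \eqref{VB}, and take $f\in\D$. The terms containing $f_{xx}$ give $VW=WV$. As for finite dimensional Egorov systems \cite{pt03}, we recover $W$ from the flux of $A^0$, but we must first show that this flux exists.

Let $\vartheta$ be one of the one-forms $Y\mapsto\int WY$ and $Y\mapsto\int p\,WY$, and let $\Omega=d\vartheta$. Since $A^0$ and $A^1$ are conserved by \eqref{VB} and the flows commute,
$$0=\de_y\int\vartheta(f_x)\,dx=\int\Omega(Vf_x,f_x)\,dx$$
for all $f\in C_c^\infty(\R^2)$. Reparametrizing $x$ inserts an arbitrary positive weight in the last integral. Hence $\Omega(VY,Y)=0$, and by polarization $\Omega(VX,Y)=\Omega(X,VY)$. In terms of the distribution $\beta=\Omega(f',\cdot)$, this reads
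$$\Omega(pX,Y)-\Omega(X,pY)=\langle\beta,Y\rangle\textstyle\int X+\langle\beta,X\rangle\int Y .$$
By \eqref{Cp}, the alternating form $\langle\beta,X\,CY-Y\,CX\rangle$ satisfies the same equation. The difference of the two forms is alternating, and symmetric by Lemma \ref{diag}. So
\begin{equation}\label{Om}
\Omega(X,Y)=\langle\beta,X\,CY-Y\,CX\rangle .
\end{equation}
Putting $X=f'$ gives $\la'\beta+C(f'\beta)=0$.

Moreover $\Omega(f',V^nf')=\Omega(V^nf',f')$, so both are zero. Since $V^nf'$ is $f'$ times a monic polynomial of degree $n$, all moments of the compactly supported distribution $f'\beta$ vanish. Thus $f'\beta=0$, and then $\la'\beta=0$. By \eqref{Om}, $\Omega=0$ at every $f$ for which $\psi'$ has no real zero.

Such $f$ are dense. Indeed, $\psi'$ is close to $1$ outside a compact interval. As in Lemma \ref{geom}, there is a finite dimensional space $E$ which $Y\mapsto\Psi_Y'(p)$ sends onto $\C$ for each $p$ in that interval. The pairs $(Y,p)$ with $\psi_{f+Y}'(p)=0$ form a manifold of dimension $\dim E-1$, whose projection to $E$ has measure zero. Hence $\Omega=0$ everywhere, and both forms $\vartheta$ are closed.

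We can now write $\int WY=dG(Y)$, with $G$ smooth on $\D$. The form
$$dG(VY)=\textstyle\int WVY=\int VWY=\int p\,WY$$
is closed, so $G$ is conserved. By Theorem \ref{main} and Proposition \ref{local}, there is a conserved $H_1$ such that $\dot H_1$ and $G$ have the same symbol. By Proposition \ref{zero}, $G-\dot H_1=c+H_{k_g}$. Adding to $H_1$ the density \eqref{contour} of a real primitive of $g$, we obtain a conserved $H$ with $d\dot H=dG$. By \eqref{b} and the symmetry of the Hessian, $\int W^HY=d\dot H(Y)$.

Therefore $\tilde W=W-W^H$ commutes with $V$, and $\int\tilde WY=0$ for all $Y\in\D$. Let $z\in\HH$, with $\psi'(z)\ne0$. The equation $(z-V)X=Y$ has the solution
$$X=\frac{Y-f'\,\Psi_Y(z)/\psi'(z)}{z-p}$$
in the complexification of $\D$. Then $\tilde WY=(z-V)\tilde WX=(z-p)\tilde WX$, and so $\Psi_{\tilde WY}(z)=\int\tilde WX=0$. Hence $\tilde WY=0$.
\end{proof}

\begin{rmk}
For the classical dKP flows the symbol is zero, by \eqref{contour}. Formula \eqref{transport} then shows that $f$ and $\la$ move along the same characteristics for the whole classical hierarchy, a statement whose general proof is asked for in \cite[Remark 4]{rai}. For the other flows, \eqref{transport} gives the exact correction.
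\end{rmk}

\begin{rmk}
Theorem \ref{main} does not extend to densities depending on $f_x$. Under \eqref{VB}, both $f$ and $\la$ are transported by the same Hamiltonian vector field of the $(x,p)$ plane, and hence so is $\{f,\la\}$. Thus $\iint\{f,\la\}^2\,dp\,dx$ is a nonzero constant of motion. It is not of hydrodynamic type: the substitution $f(x,p)\mapsto f(\ep x,p)$ multiplies it by $\ep$ rather than by $\ep^{-1}$. We do not classify such conservation laws here.
\end{rmk}

\end{document}
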